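\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\RR{{\mathcal{R}}}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Terao's conjecture for large line arrangements with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terao's conjecture asserts that the freeness of an arrangement is determined by its intersection lattice. For complex line arrangements it is known to hold when some line carries at most three intersection points. We prove that, for every $h$, it holds for all but finitely many lattices having a line with at most $h$ intersection points. The main step is a rigidity theorem for the slopes of such arrangements, obtained by combining Yoshinaga's inequality with additive combinatorics. Rigidity fails only for arrangements consisting of three pencils, and these are treated separately.
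\end{abstract}

\section{Introduction}

Let $S=\C[x,y,z]$. An \textbf{arrangement} $\A$ is a finite set of lines in $\PP^2(\C)$, not all through one point. Choose a defining linear form $\alpha_L$ for each $L\in\A$, and put
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_L)\in S\alpha_L\ (\forall L\in\A)\}.
$$
We call $\A$ \textbf{free} with \textbf{exponents} $(1,d_1,d_2)$, where $d_1\le d_2$, if $D(\A)$ has a homogeneous basis with these degrees. For any line $L$, in $\A$ or not, let $\A^L:=\{L\cap M\mid M\in\A\setminus\{L\}\}$ and $n_L:=|\A^L|$. If we put $H\in\A$ at infinity, then $n_H$ is the number of \textbf{slopes} of the other lines.

The central problem on free arrangements is Terao's conjecture \cite[Conjecture 4.138]{OT}. Call $(\A,\A')$ a \textbf{counterexample} if $\A$ and $\A'$ have isomorphic intersection lattices, $\A$ is free and $\A'$ is not. The conjecture says that there is none. Over $\C$, computer-assisted work excludes counterexamples with at most $18$ lines; see \cite{BK,AS,MSS} and \cite[\S1]{AAS}. Over $\mathbb{F}_{121}$, Tsujie \cite{Ts} has found one with $27$ lines.

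For infinite classes, the usual tools are the addition-deletion theorem \cite{T} and its variants \cite{A3,ABCHT,AT}. For instance, Abe and Terao \cite{AT} used multiple addition to show that the freeness of the extended Catalan arrangements is combinatorial. In terms of the numbers $n_H$, the following is known.

\begin{theorem}[\cite{A1,A2,WY,Y}]
If $(\A,\A')$ is a counterexample, then $d_2-d_1+4\le n_H\le d_1$ for every $H\in\A$.
\label{known}
\end{theorem}

Thus three slopes are understood, while for $d_1=d_2$ Theorem \ref{known} leaves even four slopes open. This is where moduli first appear, since the exponents of a multiarrangement of four points depend on their cross-ratio. Our main result handles every fixed number of slopes, up to finitely many lattices.

\begin{theorem}[Main theorem]
For every $h$ there is an integer $N(h)$ with the following property. Let $\A$ be free with $|\A|\ge N(h)$, and assume that $n_H\le h$ for some $H\in\A$. Then every arrangement with the same intersection lattice as $\A$ is free.
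\label{main}
\end{theorem}

No assumption is made on the exponents, the slopes, or the sizes of the parallel classes. The two arrangements need not lie in the same component of the realization space.

The proof has two parts. Given a lattice isomorphism taking $H\in\A$ to $H'\in\A'$, we call $\A^H$ and $(\A')^{H'}$ \textbf{conjugate} if an automorphism of $\C$, followed by a projective transformation, takes each point of the first to the corresponding point of the second. We call $(\A,H)$ \textbf{triangular} if there are $P,Q\in\A^H$ and $O\notin H$ such that every line of $\A$ passes through $P$, $Q$ or $O$. Let $\chi_0(\A;t)$ be the characteristic polynomial divided by $t-1$. The first part does not assume freeness.

\begin{theorem}[Rigidity of slopes]
Fix $h$, and let $\A$ be sufficiently large. Assume that $H\in\A$ satisfies $n_H\le h$, and that
\begin{itemize}
\item[(1)] the roots of $\chi_0(\A;t)$ are real,
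\item[(2)] $n_L\le(|\A|-1)/2$ for all $L\in\A$, and
\item[(3)] $(\A,H)$ is not triangular.
\end{itemize}
Then the cross-ratios of the points of $\A^H$ are algebraic numbers, and $\A^H$ is conjugate to $(\A')^{H'}$ for every $\A'$ with the same lattice.
\label{rigid}
\end{theorem}

\begin{theorem}[The triangular case]
Fix $h$. If $(\A,H)$ is triangular, $n_H\le h$ and $\A$ is sufficiently large, then no pair $(\A,\A')$ is a counterexample.
\label{tri}
\end{theorem}

Triangular arrangements were studied by Marchesi and Vall\`es \cite{MV}, and their slopes can move. Anghel, Anghel and Stan \cite[Theorem 1.2]{AAS} give infinitely many triangular lattices with $n_H=8$ that do not determine the generic splitting type of $D(\A)$. So the analogue of Theorem \ref{main} for that invariant is false.

Several ideas below come from other subjects. Dilations that do not expand a set are used as a ring in the sum-product theory of \cite{BKT}. Our algebraicity lemma is a uniform variant of a result of Konyagin and {\L}aba \cite{KL}, proved by incidence geometry in the manner of Elekes \cite{E}. The unit vectors in \S3 come from the semidefinite relaxation of the maximum cut \cite{GW}. We also use the triangulation argument of \cite{MR} and a growth argument in the manner of \cite{CS}.

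We do not settle Terao's conjecture. Our proof gives no explicit value of $N(h)$, and says nothing when every line has many intersection points.

The article is organized as follows. In \S2 we collect results on freeness and on sumsets. In \S3 we prove Theorem \ref{rigid}, and in \S4 we prove Theorem \ref{tri}. In \S5 we deduce Theorem \ref{main}.

\section{Preliminaries}

Put $H\in\A$ at infinity and let $h=n_H$. The other lines form $h$ parallel classes, of sizes $m_1,\ldots,m_h$. Let $n:=\sum m_i=|\A|-1$. For a finite set $B$ of affine lines, let $B_p$ be the set of its lines through $p$, and let $\beta(B):=\sum_p(|B_p|-1)$, summed over its affine intersection points. We write $\beta(\A)$ for $\beta(\A\setminus\{H\})$. Then
$$
\chi_0(\A;t)=t^2-nt+\beta(\A).
$$
If $\A$ is free, the roots are $d_1$ and $d_2$ \cite[Theorem 4.137]{OT}. The \textbf{Ziegler restriction} is $\A^H$ with the multiplicities $m_i$. It has exponents $e_1\le e_2$ with $e_1+e_2=n$.

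\begin{theorem}[\cite{Y}]
We have $\beta(\A)\ge e_1e_2$, with equality if and only if $\A$ is free.
\label{yos}
\end{theorem}

\begin{theorem}[\cite{WY,A1}]
If $\max m_i\ge n/2$, then $e_2=\max m_i$. Otherwise $e_2-e_1\le h-2$.
\label{diff}
\end{theorem}

\begin{theorem}[\cite{A2}]
(1) If $\chi_0(\A;n_L-1)=0$ for some $L\in\A$, then $\A$ is free.

(2) Let $\A$ be free. If $L\in\A$, then $n_L\le d_1+1$ or $n_L=d_2+1$. If $L\notin\A$, then $n_L\ge d_1+1$.
\label{abe}
\end{theorem}

For a vector $\xi=(\xi_i)$ of nonnegative numbers, put
$$
g(\xi):=\frac14\Bigl(\bigl(\textstyle\sum\xi_i\bigr)^2-\bigl(2\max\xi_i-\sum\xi_i\bigr)_+^2\Bigr),
$$
where $s_+=\max(s,0)$.

\begin{lemma}
(1) If a set $B$ of affine lines has parallel classes of sizes $\xi_1,\ldots,\xi_h$, then $\beta(B)\ge g(\xi)-h^2/4$.

(2) Let $\A$ and $\A'$ have isomorphic lattices. If $\A$ is free and $\A^H$ is conjugate to $(\A')^{H'}$, then $\A'$ is free.

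(3) If $(\A,\A')$ is a counterexample, then a line $L$ in the plane of $\A$ belongs to $\A$ if and only if $n_L\le d_1$.
\label{basic}
\end{lemma}

\noindent\textbf{Proof}.
(1) follows from Theorems \ref{yos} and \ref{diff}. In (2) the two Ziegler restrictions have the same exponents, so Theorem \ref{yos} applies. For (3), no $L\in\A$ has $n_L-1\in\{d_1,d_2\}$, by Theorem \ref{abe} (1) applied to $\A'$. Now use Theorem \ref{abe} (2).\owari
\medskip

We shall treat two realizations $\A,\A'$ of one lattice simultaneously, using the ring $\CC:=\C\times\C$. Choose affine coordinates in both planes. The linear forms defining the $i$-th direction in the two planes together give a $\CC$-linear form $\alpha_i:\CC^2\to\CC$. A line of the $i$-th class and its counterpart are then given by $\alpha_i=c$ for some $c\in\CC$. So the class becomes a set $U_i\subset\CC$, and \emph{both projections $\CC\to\C$ are injective on $U_i$}.

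For distinct $i,j,l$, the map $(\alpha_i,\alpha_j)$ is an automorphism of $\CC^2$, and $\alpha_l=\lambda\alpha_i+\lambda'\alpha_j$ with units $\lambda,\lambda'\in\CC$. Lines $c_i\in U_i$, $c_j\in U_j$, $c_l\in U_l$ are concurrent in one plane, or equivalently in both, exactly when
\begin{equation}
c_l=\lambda c_i+\lambda'c_j.
\label{conc}
\end{equation}

Both Theorems \ref{rigid} and \ref{tri} are proved by contradiction, from a sequence of pairs $(\A,\A')$ with $n\to\infty$. We fix a nonprincipal ultrafilter on the index set. All objects depend on the index unless they are called \textbf{fixed}. Statements are understood to hold on a member of the ultrafilter, and limits and the symbols $O,o,\asymp$ are taken along it.

For nonempty finite subsets $X,Y$ of an abelian group, write $X\approx Y$ if $|X+Y|=O(\min(|X|,|Y|))$.

\begin{lemma}
(1) The relation $\approx$ is symmetric and transitive. If $X\approx Y$, then $X$ is related to $X$, $-X$, $X+Y$, the translates of $X$, and the subsets of $X$ of size $\asymp|X|$.

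(2) If $X\approx Y$, then $X$ is covered by $O(1)$ translates of $Y-Y$.

(3) The relation $\approx$ is preserved by Cartesian products and homomorphisms.

(4) Let $X,Y,Z$ have size $O(n)$, and let $x+y\in Z$ for $\asymp n^2$ pairs $(x,y)\in X\times Y$. If $X\approx X$, $Y\approx Y$ and $Z\approx Z$, then $X\approx Y\approx Z$.

(5) For each $\varepsilon>0$ there is $c>0$ as follows. If $|X|,|Y|,|Z|\le n$ and $x+y\in Z$ for at least $\varepsilon n^2$ pairs, then $X$ has a subset $X'$ with $|X'|\ge cn$ and $X'\approx X'$.
\label{add}
\end{lemma}

\noindent\textbf{Proof}.
Statements (1), (2) and (5) are the standard consequences of the Pl\"unnecke--Ruzsa inequalities, Ruzsa's covering lemma and the Balog--Szemer\'edi--Gowers theorem, respectively; see \cite[Chapters 2 and 6]{TV}.

For (3), products are clear. If $\varphi$ is a homomorphism, then some fiber of $\varphi|_Y$ has at least $|Y|/|\varphi(Y)|$ elements. Hence $|\varphi(X+Y)|\cdot|Y|/|\varphi(Y)|\le|X+Y+Y|=O(|Y|)$, and symmetrically for $X$.

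In (4), the sets $X\cap(z-Y)$ and $X\cap(Z-y)$ have size $\asymp n$ for suitable $z$ and $y$, so (1) applies.\owari
\medskip

Finally, we use the Szemer\'edi--Trotter theorem over $\C$ \cite{To}: between $s$ points and $t$ lines in $\C^2$ there are at most $C((st)^{2/3}+s+t)$ incidences, where $C$ is an absolute constant.

\section{Proof of Theorem \ref{rigid}}

The theorem is trivial if $n_H\le3$. Suppose that it fails for a sequence of pairs with $n\to\infty$. We may assume that $n_H=h\ge4$ and $m_1\ge\cdots\ge m_h$. Choose the coordinates in both planes so that
$$
\alpha_1=x,\qquad\alpha_2=y,\qquad\alpha_i=y-\sigma_ix\quad(i\ge3),\qquad\sigma_3=1.
$$
Each $\sigma_i=(s_i,s_i')$ is a unit of $\CC$. We obtain a contradiction once we prove
\begin{equation}
\mbox{the $s_i$ are algebraic, and some automorphism of $\C$ takes each $s_i$ to $s_i'$.}
\label{goal}
\end{equation}

Put $\mu(X):=\lim|X|/n$ and $\mu_i:=\mu(U_i)$. Assumption (1) says that $\beta(\A)\le n^2/4$. A line outside the first class has more than $m_1$ points, so assumption (2) gives $\mu_1\le1/2$. We distinguish the cases $\mu_3>0$ and $\mu_3=0$. The first needs two lemmas.

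\begin{lemma}
Let $Y\subset\CC$ satisfy $|Y|\asymp n$ and $Y\approx\sigma_iY$ for all $i\ge3$. If both projections are injective on $Y$, then (\ref{goal}) holds.
\label{dilate}
\end{lemma}

\noindent\textbf{Proof}.
Put $\Delta=Y-Y$, and write $j\Delta$ for its $j$-fold sumset. By Lemma \ref{add}, $2\Delta\subset F+\Delta$, where $|F|$ is at most a fixed integer $K$. Hence $j\Delta\subset(j-1)F+\Delta$, and $|j\Delta|\le j^K|\Delta|$.

Let $\RR$ be the set of all $\sigma$ such that $\sigma Y$ is covered by $O(1)$ translates of $\Delta$. It contains the $\sigma_i$, and it is a ring because $2\Delta\subset F+\Delta$. If exactly one coordinate of $\sigma$ vanishes, then $|Y+\sigma Y|=|Y|^2$ by the injectivity assumption, so $\sigma\notin\RR$. Thus both projections are injective on $\RR$.

Let $\sigma=(s,s')\in\RR$, and suppose that $s$ is not a root of any fixed nonzero integer polynomial. Fix $r>2K$ and a large integer $M$. The $M^r$ elements
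$$
\tau=\sum_{j<r}c_j\sigma^j\qquad(c_j\in\Z,\ 0\le c_j<M)
$$
have distinct first coordinates. Each $\sigma^jY$ is covered by $O(1)$ translates of $\Delta$, and multiplication by $c_j$ maps a translate of $\Delta$ into a translate of $M\Delta$. Hence $|Y+\tau Y|\le C_rM^K|Y|$, with $C_r$ independent of $M$.

Pass to first coordinates. The grid $Y\times Y$ is then covered, in each of $M^r$ directions, by at most $C_rM^K|Y|$ lines. Since $|Y|\to\infty$, the Szemer\'edi--Trotter theorem gives $M^r\le C'(C_rM^K)^2$ with $C'$ absolute. This is false for large $M$.

So each $s_i$ is a root of a fixed integer polynomial, and by injectivity so is $s_i'$. Hence $s_i$ and $s_i'$ are fixed algebraic numbers. The two projections of $\RR$ give an isomorphism $\Z[s_3,\ldots,s_h]\to\Z[s_3',\ldots,s_h']$, which extends to an automorphism of $\C$.\owari
\medskip

\begin{lemma}
Suppose that we are given at least three positive numbers $\mu_i$, each smaller than the sum of the others. Then there are unit vectors $v_i$ in a Euclidean space whose only linear relation, up to a scalar, is $\sum\mu_iv_i=0$.
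\label{vectors}
\end{lemma}

\noindent\textbf{Proof}.
For three numbers, take a triangle. For more, replace the two smallest, $\mu_i$ and $\mu_j$, by one number $\mu'$ slightly smaller than their sum, and use induction. Then write $\mu'v'=\mu_iv_i+\mu_jv_j$ in the plane spanned by $v'$ and a new orthogonal direction.\owari
\medskip

\begin{prop}
If $\mu_3>0$, then (\ref{goal}) holds.
\label{three}
\end{prop}

\noindent\textbf{Proof}.
Let $I=\{i\mid\mu_i>0\}$. Then $|I|\ge3$ and $\sum_{i\in I}\mu_i=1$. We cut the classes into additively structured pieces, and show that the bound $\beta(\A)\le n^2/4$ forces all pieces into one structure.
\medskip

\noindent\emph{Step 1: pieces.}
Call a subset $Y$ of a class \textbf{structured} if $\mu(Y)>0$ and $Y\approx Y$. Choose disjoint structured sets one after another, as long as this is possible. At each stage, choose one whose measure $\mu$ is at least half the supremum of those available. We call the resulting finitely or countably many sets \textbf{pieces}. Their measures have sum at most $1$, so the suprema tend to $0$.

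For a fixed $r$, call a line \textbf{marked} if it belongs to one of the first $r$ pieces. By (\ref{conc}) and Lemma \ref{add} (5), at most $\varepsilon_rn^2$ concurrent triples contain an unmarked line, where $\varepsilon_r\to0$ as $r\to\infty$. Here and below, only affine points of concurrency are counted.
\medskip

\noindent\emph{Step 2: blocks.}
For pieces $Y\subset U_i$ and $Y'\subset U_j$ with $i\ne j$, let
$$
\Lambda=\Lambda(Y,Y'):=\alpha_i^{-1}(Y)\cap\alpha_j^{-1}(Y')\subset\CC^2.
$$
Then $|\Lambda|\asymp n^2$ and $\Lambda\approx\Lambda$. The \textbf{block} of $(Y,Y')$ consists of all pieces $Y''\subset U_l$, for all $l$, with $Y''\approx\alpha_l(\Lambda)$. It contains $Y$ and $Y'$.

Let $Y_1\subset U_l$ and $Y_2\subset U_{l'}$ belong to this block, with $l\ne l'$. Then
$$
\Lambda\subset\alpha_l^{-1}(\alpha_l\Lambda)\cap\alpha_{l'}^{-1}(\alpha_{l'}\Lambda)\approx\Lambda(Y_1,Y_2),
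$$
and all three sets have size $\asymp n^2$. So $\Lambda\approx\Lambda(Y_1,Y_2)$, and the two pairs have the same block. Therefore \emph{two pieces in different classes lie in exactly one block}. Moreover, three pieces that give $\asymp n^2$ concurrent triples lie in one block, by (\ref{conc}) and Lemma \ref{add} (4).
\medskip

\noindent\emph{Step 3: an inequality.}
For a block $B$, let $B(r)$ be the set of marked lines in its pieces. Call a concurrent triple \textbf{bad} if it is not contained in any $B(r)$. By Steps 1 and 2 there are at most $(\varepsilon_r+o(1))n^2$ bad triples.

At an intersection point $p$ that lies on no bad triple, $|\A_p|-1$ equals $\sum_B(|B(r)_p|-1)_+$ plus the number of pairs of lines through $p$ that are not both marked. At any point, this last total is less than $h^2$. Hence
\begin{equation}
\begin{split}
\beta(\A)\ge{}&\sum_B\beta(B(r))+\#\{\mbox{nonparallel pairs, not both marked}\}\\
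&-h^2(\varepsilon_r+o(1))n^2.
\end{split}
\label{dec}
\end{equation}

Let $v_i$ $(i\in I)$ be any unit vectors with $\sum\mu_iv_i=0$. Put $\omega_{ij}=(1-v_i\cdot v_j)/2\in[0,1]$ and
$$
E(\xi):=\sum_{i<j}\omega_{ij}\xi_i\xi_j=\frac14\Bigl(\bigl(\textstyle\sum\xi_i\bigr)^2-\bigl|\sum\xi_iv_i\bigr|^2\Bigr).
$$
Then $E\le g$ by the triangle inequality, and $E((\mu_i)_{i\in I})=1/4$. Let $\xi_i^B(r)$ be the measure of $B(r)\cap U_i$, and $\mu_i(r)$ the measure of the marked lines in $U_i$. By Step 2, $\sum_BE(\xi^B(r))=\sum_{i<j}\omega_{ij}\mu_i(r)\mu_j(r)$, with only finitely many nonzero terms. So (\ref{dec}), Lemma \ref{basic} (1) and $\beta(\A)\le n^2/4$ give
$$
\sum_B(g-E)(\xi^B(r))+\sum_{i<j}(1-\omega_{ij})\bigl(\mu_i\mu_j-\mu_i(r)\mu_j(r)\bigr)\le h^2\varepsilon_r.
$$
Every term on the left is nonnegative. Let $r\to\infty$, and write $\xi^B=\lim_r\xi^B(r)$. For every block $B$ we obtain
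\begin{equation}
\bigl|\textstyle\sum\xi_i^Bv_i\bigr|=\bigl(2\max\xi_i^B-\sum\xi_i^B\bigr)_+.
\label{equal}
\end{equation}
Also, whenever $\omega_{ij}<1$ with $i\ne j$, the pieces exhaust the measure of both $U_i$ and $U_j$.
\medskip

\noindent\emph{Step 4: there is one dominant block.}
Let $\B$ be the set of blocks that meet at least two classes other than $U_1$. We claim that each $B\in\B$ meets every $U_i$ with $i\in I$.

Suppose first that $\mu_1<1/2$, and choose the $v_i$ by Lemma \ref{vectors}. No two are opposite, so the pieces exhaust all classes. If the right side of (\ref{equal}) were positive, equality in the triangle inequality would make two of the $v_i$ opposite. Hence $\sum\xi_i^Bv_i=0$, and $\xi^B$ is proportional to $(\mu_i)$ for every block. This proves the claim in this case.

Suppose next that $\mu_1=1/2$, and take $v_i=-v_1$ for all $i\ne1$. The pieces exhaust every class other than $U_1$. For $B\in\B$, equation (\ref{equal}) gives
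\begin{equation}
\xi_1^B\ge\sum_{j\ne1}\xi_j^B.
\label{dom}
\end{equation}
Fix a piece $Y\subset U_i$ with $i\ne1$, and sum over the blocks of $\B$ containing $Y$. By Step 2, $\sum\xi_j^B=\mu_j$ for $j\ne1,i$, and $\sum\xi_1^B\le\mu_1=\sum_{j\ne1}\mu_j$. So (\ref{dom}) gives $\sum\xi_i^B\le\mu_i$. Multiply by $\mu(Y)$ and sum over $Y$. For distinct $i,j\in I\setminus\{1\}$ we find
$$
\sum_{B\in\B}(\xi_i^B)^2\le\mu_i^2,\qquad\sum_{B\in\B}\xi_i^B\xi_j^B=\mu_i\mu_j.
$$
Hence $\sum_{B\in\B}(\xi_i^B/\mu_i-\xi_j^B/\mu_j)^2\le0$. Together with (\ref{dom}), this proves the claim.

Let $B\in\B$ contain pieces $Y_i\subset U_i$ for $i=1,2,3$. Since $Y_3\approx Y_2-Y_1$, we have $Y_1\approx Y_2\approx Y_3$. So $\Lambda(Y_1,Y_2)\approx Y_2\times Y_2\approx Y_3\times Y_3$. Thus a block of $\B$ is determined by any one of its pieces in $U_2$ or $U_3$. Any piece in $U_2$ and any piece in $U_3$ lie in a common block of $\B$, so $\B$ consists of a single block $B_0$. Its pieces exhaust every $U_i$ with $i\in I$; when $\mu_1=1/2$, this follows for $i=1$ from (\ref{dom}).
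\medskip

\noindent\emph{Step 5: the slopes.}
Let $Y\subset U_1$ be a piece of $B_0$, and put $\Lambda=Y\times Y$. Every piece of $B_0$ in $U_i$ is related to $\alpha_i(\Lambda)$. Hence $|\alpha_i(\Lambda)|=O(n)$ for $i\in I$.

Let $i\notin I$, and take a line $L$ in the $i$-th class. It meets $n-o(n)$ lines of the classes in $I$, in at most $n/2$ points. So at least $n/3$ pairs of these lines meet on $L$, and each line belongs to fewer than $h$ such pairs. Since the pieces of $B_0$ exhaust the measure, two of them, say $Y'\subset U_j$ and $Y''\subset U_l$, account for $\asymp n$ pairs.

Write $\alpha_i=\lambda\alpha_j+\lambda'\alpha_l$. By (\ref{conc}), $\lambda Y'$ meets a translate of $-\lambda'Y''$ in $\asymp n$ elements. So $\lambda Y'\approx\lambda'Y''$, and $\alpha_i(\Lambda)\approx\lambda Y'+\lambda'Y''$ has size $O(n)$.

Thus $|Y-\sigma_iY|=O(n)$ for all $i\ge3$, and Lemma \ref{dilate} applies.\owari
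\medskip

\begin{prop}
If $\mu_3=0$, then $s_i=s_i'\in\Q$ for all $i\ge3$.
\label{two}
\end{prop}

\noindent\textbf{Proof}.
Put $U=U_1$, $V=U_2$ and $k=m_3+\cdots+m_h=o(n)$. Each of the $k$ lines $L$ outside the first two classes is the graph of an affine bijection $\varphi_L$ of $\CC$. From
$$
1+|\varphi_L(U)\cup V|\le n_L\le(|U|+|V|+k)/2
$$
we get $|\varphi_L(U)\sd V|\le k$. For an affine bijection $\psi$, put $\partial(\psi)=|\psi(U)\sd U|$. This is subadditive, and $\partial(\psi^{-1})=\partial(\psi)$. Fix $L_0$ in the third class. If $L$ is in the $i$-th class, then $\psi_L=\varphi_{L_0}^{-1}\varphi_L$ has linear part $\sigma_i$, and $\partial(\psi_L)\le2k$.

There is a set $F\subset\CC$ of translations, containing $0$, with $|F|\ge\max(2,k/h)$ and $\partial\le8k$ on $F$. If $m_3\ge2$, take the $\psi_L$ with $L$ in the third class. If $m_3=1$, then $k\le h$. In that case assumption (3) gives two maps $\psi_L$ with different fixed points, and we take $0$ and their commutator.

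Let $X=\bigcup_{i\ge3}\pm\sigma_iF$. Conjugation by $\psi_L$ shows that $\partial\le12k$ on $X$. So $\partial\le12Mk$ on the $M$-fold sumset $MX$.

For an integer $1\le r\le|U|$, fewer than $2r$ translations satisfy $\partial\le r$. To see this, choose a total order on the torsion-free group $\CC$, and take any $r$ positive translations. At least $r-j+1$ of them move the $j$-th largest element of $U$ out of $U$. So one of them moves at least $(r+1)/2$ elements out of $U$, and has $\partial>r$. It follows that $|MX|\le24Mk$ for every fixed $M$.

Suppose that $X$ has rank at least two over $\Q$, so that $|X|\ge5$. Map its span linearly onto $\Q^2$, injectively on $X$. Triangulate the convex hull of the image, using all its points as vertices. There are at least $|X|-2\ge k/(2h)$ triangles. The interior of each triangle, dilated by $M$, contains $\binom{M-1}{2}$ points of the image of $MX$. Hence $\binom{M-1}{2}\le48hM$, which is false for large $M$.

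So $X$ has rank one. Take $0\ne f\in F$. Then $\sigma_if=r_if$ with $r_i\in\Q$. Since $U$ meets $U+f$, both coordinates of $f$ are nonzero. Hence $\sigma_i=(r_i,r_i)$.\owari
\medskip

Propositions \ref{three} and \ref{two} prove (\ref{goal}), and with it Theorem \ref{rigid}.

\section{Proof of Theorem \ref{tri}}

Suppose that we have a sequence of counterexamples with $n\to\infty$, with $(\A,H)$ triangular, and with $k:=n_H-2$ fixed. By Lemma \ref{basic} (2) we have $k\ge2$. In both planes, take $O$ as the origin and $P,Q$ as the vertical and horizontal directions. Apart from $H$ and possibly the axes, the lines are
$$
x=u\ \ (u\in U),\qquad y=v\ \ (v\in V),\qquad y=wx\ \ (w\in W),
$$
where $U,V,W\subset\CC^\times$ and $|W|=k$. Three such lines are concurrent exactly when $v=uw$.

A line $y=wx$ has at least $|V|+2$ points, so $|V|+2\le d_1$ by Lemma \ref{basic} (3). The axis $x=0$ has exactly $|V|+2$ points, so it belongs to $\A$ by the same lemma. Likewise $|U|+2\le d_1$, and $y=0$ belongs to $\A$. Put
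$$
a:=d_1-1-|U|,\qquad b:=d_2-1-|U|.
$$
Then $1\le a\le b$ and $a+b=|V|+k-|U|$. Interchanging $x$ and $y$ replaces $(a,b)$ by $(k-b,k-a)$, so $b<k$.

\begin{lemma}
For $c\in\CC^\times$ the following hold.
\begin{itemize}
\item[(1)] $c\in U$ if and only if $\#\{w\in W\mid cw\in V\}>b$.
\item[(2)] $c\in V$ if and only if $\#\{w\in W\mid c/w\in U\}>k-a$.
\item[(3)] $c\in W$ if and only if $|cU\sd V|<k-(b-a)$.
\end{it emize}
\label{thr}
\end{lemma}

\noindent\textbf{Proof}.
Let $t$ be the number in (1), and let $L$ be the vertical line in the plane of $\A$ given by the first coordinate of $c$. Then $n_L\le2+|V|+k-t$, with equality if $c\in U$. So $c\in U$ implies $t>b$, by Lemma \ref{basic} (3).

Conversely, if $t>b$, then $n_L\le d_1$, so $L\in\A$. The element $u\in U$ recording $L$ satisfies $uw=cw$ whenever $cw\in V$, because $L$ is then concurrent with the lines $w$ and $cw$. Hence $c=u$.

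The proofs of (2) and (3) are the same. For (3), use $n_L\le2+|cU\cup V|$.\owari
\medskip

\begin{lemma}
We may regard $W$ as a generating set of a fixed group $\Gamma\simeq\Z\times T$ with $T$ finite, and $U,V$ as subsets of a free $\Gamma$-set $\Omega$, with the following properties. Call the $T$-orbits in $\Gamma$ and in $\Omega$ \textbf{levels}, and number them consecutively in each $\Gamma$-orbit.
\begin{itemize}
\item[(1)] The relations $v=uw$ are unchanged. Lemma \ref{thr} (1) and (2) hold for all $c\in\Omega$. Lemma \ref{thr} (3) holds for all $c\in\Gamma$ between the lowest and the highest level of $W$, inclusive.
\item[(2)] In one orbit, $U\cap V$ contains any prescribed fixed number of consecutive levels.
\item[(3)] The group $T$ embeds in $\CC^\times$, and an automorphism of $\C$ takes the first coordinate of each of its elements to the second.
\end{itemize}
\label{levels}
\end{lemma}

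\noindent\textbf{Proof}.
Rescale $y$ so that $1\in W$, and let $G\subset\CC^\times$ be the group generated by $W$. By Lemma \ref{thr} (3),
\begin{equation}
|U\sd V|\le k,\qquad|\gamma U\sd U|\le2k\,\ell(\gamma)\quad(\gamma\in G),
\label{bdry}
\end{equation}
where $\ell$ is the word length. In particular $|U|\to\infty$.

Two embeddings of a finite group in $\C^\times$ differ by an automorphism of $\C$. So if $G$ were finite with both projections injective, Lemma \ref{basic} (2) would make $\A'$ free. Hence $G$ is infinite, or some projection has a nontrivial kernel on $G$. In either case $U$ contains at most half of each $G$-orbit.

By (\ref{bdry}), only $O(1)$ orbits meet $U\cup V$. Let $U_0$ be the part of $U$ in one of them, chosen so that $|U_0|\to\infty$. Let $\Sigma\subset G$ be the ball of a fixed radius $r$, and let $m=\lfloor|U_0|/(4kr)\rfloor$. Each $\gamma\in\Sigma^m$ satisfies $|U_0\cap\gamma U_0|\ge\frac34|U_0|$. Since $\sum_{\gamma\in G}|U_0\cap\gamma U_0|=|U_0|^2$, we get $|\Sigma^m|\le\frac43|U_0|<|G|$. So there is a geodesic of length $m$ from $1$ for the generating set $\Sigma$. The translates of $\Sigma$ at every third vertex of it are disjoint, which gives $|\Sigma^m|\ge m|\Sigma|/3$. Hence $|\Sigma|\le17kr$.

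Label the elements of $W$ by a fixed set. Let $\Gamma$ be the abelian group on these labels, subject to all fixed relations that hold in $G$. Finitely many relations suffice, so there is a surjection $\Gamma\to G$. It is injective on every fixed finite set. Thus $\Gamma$ is infinite and has linear growth, so $\Gamma\simeq\Z\times T$.

If $G$ is infinite, then $\Gamma=G$, and we let $\Omega$ be the union of the orbits meeting $U\cup V$. Otherwise each of these orbits is a cycle of levels whose length tends to infinity, and at least half of its points lie outside $U$. By (\ref{bdry}), it contains any fixed number of consecutive levels disjoint from $U\cup V$. Cut the cycle in the middle of such a gap, much longer than the range of levels of $W$, and extend it by empty levels in both directions. This gives $\Omega$ and (1).

Statement (2) follows from (\ref{bdry}) and $|U|\to\infty$. By (2), $U$ contains a full level. So both projections are injective on $T$, which gives (3).\owari
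\medskip

Rescale $y$ so that $1\in W$, the lowest level of $W$ is $0$, and its highest level is $R\ge1$. Let $W_j$ be the part of $W$ in level $j$, and define $W_{\le j}$, $W_{<j}$, etc.\ in the same way. Put
$$
q:=|T|,\qquad\eta:=q(R+1)-k\ge0.
$$
Thus $\eta$ elements of the levels $0,\ldots,R$ are missing from $W$. We call the orbit in Lemma \ref{levels} (2) the \textbf{main orbit}. We number its levels so that those from $-3R$ to $3R$ lie in $U\cap V$, and call these the \textbf{bulk}.

We now bring in the algebra. Work in the plane of $\A$. Let $f_U,f_V,f_W\in S$ be the products of the linear forms in the three pencils, without the axes and $H$. The curves $f_V=0$ and $f_W=0$ meet in a grid, which we identify with $V\times W$. Put
$$
Z:=\{(v,w)\in V\times W\mid v/w\notin U\}.
$$
We use the following description, which is valid for any triangular arrangement containing the three sides; see \cite[Lemmas 2.2 and 2.3]{AAS} and \cite{MV}. Modulo the Euler derivation, $D(\A)$ is isomorphic to the module of syzygies
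$$
F_1f_U+F_2f_V+F_3f_W=0,
$$
where a syzygy has degree $\deg F_1+|U|+1$. The first entries $F_1$ form exactly the homogeneous ideal of $Z$.

Since $\A$ is free, this ideal is generated by two forms $F$ and $F'$ of degrees $a$ and $b$. As $a\ge1$ and $Z$ is finite, they are coprime and $|Z|=ab$.

\begin{lemma}
Let $V^*\subset V$ and $W^*\subset W$. Let $U^*\subset U$ contain every element of $U$ of the form $v/w$ with $v\in V^*$ and $w\in W^*$. Put $Z^*=Z\cap(V^*\times W^*)$ and $s=|V^*|+|W^*|-|U^*|$, and assume that $Z^*\ne\emptyset$. Then
$$
s\le a+b,\qquad|Z^*|\ge b(s-b).
$$
If moreover $W^*$ lies in one level, then $s<a+b$.
\label{sub}
\end{lemma}

\noindent\textbf{Proof}.
Let $\A^*$ be the subarrangement given by $U^*,V^*,W^*$, the axes and $H$. The forms $F$ and $F'$ vanish on $Z^*$, so they are the first entries of two syzygies for $\A^*$. These syzygies are independent. Otherwise the first would be divisible by $F$, and $1$ would lie in the ideal of $Z^*$. Hence their cross product is $J\cdot(f_{U^*},f_{V^*},f_{W^*})$ for a nonzero form $J$ of degree $a+b-s$. This gives $s\le a+b$.

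The last two entries of the cross product lie in $(F,F')$, so $J$ vanishes on $Z\setminus Z^*$. A general form of degree $b$ in $(F,F')$ is coprime to $J$. By B\'ezout's theorem, $ab-|Z^*|\le b(a+b-s)$, which is the second inequality.

Suppose that $s=a+b$ and that $W^*$ lies in one level. Then $Z^*=Z$, and $J$ is a constant, so $\A^*$ is free by Saito's criterion \cite[Theorem 4.19]{OT}. By Lemmas \ref{levels} (3) and \ref{basic} (2), the corresponding subarrangement of $\A'$ is free with the same exponents. So, in the plane of $\A'$, the ideal of $Z$ is also generated by coprime forms of degrees $a$ and $b$. Lift them to syzygies for $\A'$. As above, their cross product is nonzero, now with a factor $J$ of degree $a+b-(|V|+k-|U|)=0$. So $\A'$ is free, a contradiction.\owari
\medskip

\begin{lemma}
We have $b\ge q$ and $k-a\ge q$.
\label{large}
\end{lemma}

\noindent\textbf{Proof}.
By the symmetry between $x$ and $y$, it is enough to prove $b\ge q$. Let $U^+$ and $V^+$ be the parts of $U$ and $V$ that lie in levels $\ge0$ of the main orbit or in other orbits. Let $V^-$ be the rest of $V$, and let $U^-$ be the part of $U$ in levels $<-R$ of the main orbit. Put $\kappa^\pm=|V^\pm|-|U^\pm|$. Since $|U|=|U^+|+|U^-|+qR$,
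\begin{equation}
a+b=\kappa^++\kappa^-+q-\eta.
\label{sum}
\end{equation}

Consider the triples $(U^+,V^+,W_0)$ and $(U^-,V^-,W_R)$ in Lemma \ref{sub}. They give disjoint sets $Z^\pm$ and numbers $s^+=\kappa^++|W_0|$, $s^-=\kappa^-+|W_R|$. Since $|W_0|+|W_R|\ge2q-\eta$, equation (\ref{sum}) gives
$$
s^++s^-\ge a+b+q.
$$
If both $Z^\pm$ are nonempty, then $ab\ge b(s^++s^--2b)\ge b(a+q-b)$, so $b\ge q$. It remains to exclude the other cases.

If $Z^-$ is empty, then division by an element of $W_R$ maps $V^-$ into $U^-$. So $\kappa^-\le0$ and $s^-\le q$, whence $s^+\ge a+b$. By Lemma \ref{sub}, $Z^+$ is empty too. The converse is proved in the same way.

So assume that both are empty. Then $\kappa^\pm\le0$, and (\ref{sum}) gives
\begin{equation}
0\le-\kappa^\pm\le q-\eta-(a+b).
\label{small}
\end{equation}
Take $(v,w)\in Z$, and suppose that $v\in V^+$. Then $w$ has level $j\ge1$. Let $\Omega'$ be the union of the $j+1$ levels from that of $c=v/w$ to that of $v$. Since $c\notin U$, these levels are among those defining $U^+$ and $V^+$.

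For $w'\in W_{\le j}$, both $v/w'$ and $cw'$ lie in $\Omega'$. By Lemma \ref{thr}, fewer than $a$ of the $v/w'$ lie outside $U$, and at most $b$ of the $cw'$ lie in $V$. Hence
$$
|U\cap\Omega'|>(j+1)q-\eta-a,\qquad|V\cap\Omega'|\le\eta+b.
$$
Since $1\in W_0$ and $Z^+=\emptyset$, we have $V^+\subset U^+$. Therefore $-\kappa^+>2(q-\eta)-(a+b)$, contradicting (\ref{small}).

If $v\in V^-$, then $j<R$. The same count with $W_{\ge j}$ in place of $W_{\le j}$ gives $-\kappa^->2(q-\eta)-(a+b)$, again a contradiction.\owari
\medskip

\noindent\textbf{Proof of Theorem \ref{tri}}.
We show that $U,V,W$ are unions of levels, and then reach a contradiction.

Fix $\gamma\in W_R$. Take two copies of $\Omega$, the first containing $U$ and the second containing $V$. Join each $c$ in the first copy to $c$ and $c\gamma$ in the second. This graph is a disjoint union of two-way infinite \textbf{paths}, with $qR$ paths for each orbit. Distinct points of one copy on the same path have levels differing by a nonzero multiple of $R$.

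The set $U\sqcup V$ is a union of maximal finite intervals on these paths. Their number is $(|U\sd V|+|\gamma U\sd V|)/2$, which is less than $k$ by Lemma \ref{thr} (3). Exactly $qR$ of them pass through the bulk. Call the others \textbf{extra}. Then
\begin{equation}
\mbox{there are fewer than $k-qR=q-\eta$ extra intervals.}
\label{extra}
\end{equation}

Consider an orbit meeting $U\cup V$. By Lemma \ref{thr} it meets both sets. Let $p$ and $p+\rho$ be the highest levels of $U$ and of $V$ in this orbit. Applying Lemma \ref{thr} to elements of these levels, and then Lemma \ref{large}, we get
\begin{equation}
|W_{\le\rho}|>b\ge q,\qquad|W_{\ge\rho}|>k-a\ge q.
\label{top}
\end{equation}
So $0<\rho<R$. Fix $u\in U$ of level $p$. More than $b$ of the points $uw$ $(w\in W)$ lie in $V$, and these lie on distinct paths because $\rho<R$. Outside the main orbit this would contradict (\ref{extra}). So $U$ and $V$ lie in the main orbit.

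Let $p_0$ be the lowest positive level not contained in $U$, and $p_0+\rho_0$ the lowest positive level not contained in $V$. Applying Lemma \ref{thr} to missing points of these levels gives $|W_{<\rho_0}|\le b$ and $|W_{>\rho_0}|\le k-a$. Comparing with (\ref{top}), we get $\rho_0=\rho$.

Suppose that $p_0<p$, and take $c\notin U$ of level $p_0$. At least $k-b$ of the points $cw$ $(w\in W)$ lie outside $V$. Their levels lie between $p_0+\rho$ and $p_0+R$, so they lie on distinct paths. Hence more than $k-qR$ paths contain both a point $cw\notin V$ and a point $uw'\in V$. On such a path, the level of $uw'$ minus that of $cw$ is a nonzero multiple of $R$. It is at least $p-p_0-R>-R$, so it is positive. Thus $cw$ separates $uw'$ from the bulk, and $uw'$ lies in an extra interval. This contradicts (\ref{extra}).

So $p_0\ge p$. In other words, above the bulk, each of $U$ and $V$ contains every level below its highest one. Let $\kappa$ be the size of the highest level of $V$ minus that of the highest level of $U$, so that $|\kappa|<q$. Define
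$$
\phi^+(j):=|q(\rho-j)+\kappa|\quad(j\ne\rho),\qquad\phi^+(\rho):=q.
$$
This function is convex on $\Z$: its second differences at $\rho-1,\rho,\rho+1$ are $q-\kappa,0,q+\kappa$, and the others vanish. For $c\in\Gamma$ of level $j\in[0,R]$, the part of $cU\sd V$ in positive levels has at most $\phi^+(j)$ elements, with equality if $j\ne\rho$.

Reversing the order of the levels gives a similar convex function $\phi^-$ for the part in negative levels. So $|cU\sd V|\le\phi^+(j)+\phi^-(j)$, with equality for $j=0$ and $j=R$. These two levels meet $W$. By convexity and Lemma \ref{thr} (3), $W$ contains all of the levels $0,\ldots,R$. By Lemma \ref{thr} (1) and (2), $U$ and $V$ are then unions of levels as well.

Now $q$ divides $a+b=|V|+k-|U|$, and $q^2$ divides $ab=|Z|$. So $a/q$ and $b/q$ are rational roots of a monic integer polynomial, and hence are integers. Then (\ref{top}) gives $b\le\rho q$ and $k-a\le(R-\rho)q$. Adding these, we obtain $k\le k+b-a\le Rq$. This contradicts $k=(R+1)q$.\owari

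\section{Proof of Theorem \ref{main}}

Let $(\A,\A')$ be a counterexample with $n_H\le h$ for some $H\in\A$, and suppose that $|\A|$ exceeds the bounds in Theorems \ref{rigid} and \ref{tri}. By Theorem \ref{tri}, $(\A,H)$ is not triangular. The roots $d_1,d_2$ of $\chi_0(\A;t)$ are real. By Lemma \ref{basic} (3), $n_L\le d_1\le(|\A|-1)/2$ for all $L\in\A$. So Theorem \ref{rigid} shows that $\A^H$ and $(\A')^{H'}$ are conjugate. By Lemma \ref{basic} (2), $\A'$ is free, a contradiction.\owari
\medskip

Any two arrangements over a field of characteristic zero are defined over a finitely generated subfield, which embeds in $\C$. Freeness is unaffected by field extension. So Theorem \ref{main} holds over every field of characteristic zero, with the same $N(h)$. In particular, in any sequence of counterexamples in characteristic zero with $|\A|\to\infty$, the number $\min_{H\in\A}n_H$ tends to infinity.

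\begin{thebibliography}{ABCHT}

\bibitem[A1]{A1} T. Abe, Chambers of 2-affine arrangements and freeness of 3-arrangements. \textit{J. Algebraic Combin.} \textbf{38} (2013), 65--78.

\bibitem[A2]{A2} T. Abe, Roots of characteristic polynomials and intersection points of line arrangements. \textit{J. Singul.} \textbf{8} (2014), 100--116.

\bibitem[A3]{A3} T. Abe, Divisionally free arrangements of hyperplanes. \textit{Invent. Math.} \textbf{204} (2016), 317--346.

\bibitem[ABCHT]{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, The freeness of ideal subarrangements of Weyl arrangements. \textit{J. Eur. Math. Soc.} \textbf{18} (2016), 1339--1348.

\bibitem[AT]{AT} T. Abe and H. Terao, Multiple addition, deletion and restriction theorems for hyperplane arrangements. arXiv:1801.01790.

\bibitem[AAS]{AAS} Cristian Anghel, Cristina Anghel and R. Stan, Counterexamples to the generalized Terao conjecture for 21 lines. arXiv:2612.11666.

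\bibitem[AS]{AS} C. Anghel and R. Stan, Terao's freeness conjecture for arrangements of 15 and 16 lines. arXiv:2610.25868.

\bibitem[BK]{BK} M. Barakat and L. K\"uhne, Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture. \textit{Math. Comp.} \textbf{92} (2023), 1431--1452.

\bibitem[BKT]{BKT} J. Bourgain, N. Katz and T. Tao, A sum-product estimate in finite fields, and applications. \textit{Geom. Funct. Anal.} \textbf{14} (2004), 27--57.

\bibitem[CS]{CS} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \textit{Rev. Mat. Iberoamericana} \textbf{9} (1993), 293--314.

\bibitem[E]{E} G. Elekes, On linear combinatorics I. \textit{Combinatorica} \textbf{17} (1997), 447--458.

\bibitem[GW]{GW} M. Goemans and D. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \textit{J. ACM} \textbf{42} (1995), 1115--1145.

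\bibitem[KL]{KL} S. Konyagin and I. {\L}aba, Distance sets of well-distributed planar sets for polygonal norms. \textit{Israel J. Math.} \textbf{152} (2006), 157--179.

\bibitem[MV]{MV} S. Marchesi and J. Vall\`es, Triangular arrangements on the projective plane. \textit{\'Epijournal G\'eom. Alg\'ebrique} \textbf{7} (2023).

\bibitem[MR]{MR} M. Matolcsi and I. Z. Ruzsa, Sumsets and the convex hull. In \textit{Additive number theory}, Springer, 2010, 221--227.

\bibitem[MSS]{MSS} F. Monteiro, H. N. S\'a Earp and T. S. R. Silva, Foliations, free cores, and Terao's conjecture for seventeen lines. arXiv:2611.14689.

\bibitem[OT]{OT} P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}. Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[TV]{TV} T. Tao and V. Vu, \textit{Additive combinatorics}. Cambridge University Press, 2006.

\bibitem[T]{T} H. Terao, Arrangements of hyperplanes and their freeness I, II. \textit{J. Fac. Sci. Univ. Tokyo} \textbf{27} (1980), 293--320.

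\bibitem[To]{To} C. D. T\'oth, The Szemer\'edi--Trotter theorem in the complex plane. \textit{Combinatorica} \textbf{35} (2015), 95--126.

\bibitem[Ts]{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb{F}_{121}$. arXiv:2611.35004.

\bibitem[WY]{WY} M. Wakefield and S. Yuzvinsky, Derivations of an effective divisor on the complex projective line. \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 4389--4403.

\bibitem[Y]{Y} M. Yoshinaga, On the freeness of 3-arrangements. \textit{Bull. London Math. Soc.} \textbf{37} (2005), 126--134.

\end{thebibliography}

\end{document}
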